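\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\db}{d^\bot}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

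\title{Random Matrices from Linear Codes and the Tracy--Widom Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose $p$ distinct codewords at random from a linear code of length $n$ and dual distance at least 5. The spectrum of their Gram matrix is known to follow the Marchenko--Pastur law or, when $p/n\to0$, the semicircle law. We study the extreme eigenvalues, assuming only that $p\to\infty$ and $p/n\to y\in[0,1)$. We give necessary and sufficient conditions, in terms of the weight distribution of the code, for them to converge to the edges of the limiting spectrum and to obey the Tracy--Widom law. The conditions hold for Gold codes and for all codes of dual distance at least 7, and 7 cannot be replaced by 6. In general there is a Poisson number of outliers, one for each strongly correlated pair of codewords. Outside a critical window, the remaining extreme eigenvalues converge to the Airy point process.
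\end{abstract}

\begin{IEEEkeywords}
Group randomness, linear code, dual distance, extreme eigenvalue, Tracy--Widom law, loop equation.
\end{IEEEkeywords}

\section{Introduction}

For a matrix with independent entries, the extreme eigenvalues of the Gram matrix are well understood. Under moment conditions they converge to the edges of the Marchenko--Pastur law \cite{BY}, and they fluctuate according to the Tracy--Widom law \cite{Jo,FS,PY}. These eigenvalues determine the conditioning of the matrix, and the empirical spectral distribution does not control them.

Babadi and Tarokh \cite{BT} proposed to test the ``group randomness'' of a linear code through the spectrum of a matrix whose rows are random codewords. Xia and Xiong \cite{XX} proved that dual distance 5 suffices for the Marchenko--Pastur law, and a rate was obtained in \cite{CTX}. When the rows are few compared with the length, Chan, Kung and Xiong \cite{CKX} proved the semicircle law under an extra bound on the inner products of codewords. Chan and Xiong \cite{CX} then removed that bound.

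The extreme eigenvalues have remained open. Chan \cite{Chan} recently noted that simulations with BCH and Gold codes put the largest eigenvalue near the Marchenko--Pastur edge, but that this had been proved only for truly random matrices. In this paper we settle the question, also at the level of fluctuations, for all codes of dual distance at least 5. The inner products of codewords, which are irrelevant for the semicircle law, turn out to decide the answer.

\subsection{Statement of Main Results}

Let $\C$ run through a sequence of linear codes over $\F_q$ with length $n\to\infty$, size $N$ and dual distance $\db$. Let $\psi$ be the standard additive character of $\F_q$, applied to vectors coordinatewise. Put $\beta=1$ if $q$ is even and $\beta=2$ if $q$ is odd. Choose distinct codewords $\bc_1,\dots,\bc_p$ uniformly at random, and let $\Phi$ be the $p\times n$ matrix with rows $\psi(\bc_i)$. We always assume
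\begin{equation}\label{standing}
\db\ge5,\qquad p\to\infty,\qquad p/n\to y\in[0,1).
\end{equation}
To treat both ends of the spectrum together, fix a sign and set
\[
\ga=\pm\sqrt{p/n},\qquad \mathcal G=\frac1n\Phi\Phi^*,\qquad M=\frac1\ga(\mathcal G-I_p).
\]
For $\ga>0$, $M$ is the matrix of \cite{CKX,CX}. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $M$. Then $1+\ga\lambda_1$ is the largest eigenvalue of $\mathcal G$ if $\ga>0$, and the smallest if $\ga<0$. The edge and its scale are
\[
E=2+\ga,\qquad \ell=(1+\ga)^{4/3}p^{-2/3}.
\]
We write $\mathfrak a_1>\mathfrak a_2>\cdots$ for the $\mathrm{Airy}_\beta$ point process. The law of $\mathfrak a_1$ is the Tracy--Widom law, with distribution function $F_\beta$.

For a codeword $\bc=(c_1,\dots,c_n)$ and $t>0$ define
\[
\theta(\bc)=\frac1{\sqrt{np}}\Big|\sum_{j=1}^n\psi(c_j)\Big|,\qquad
W(t)=\frac{p^2}{2N}\,\#\{\bc\in\C\setminus\{\mathbf 0\}:\theta(\bc)>t\}.
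\]
The function $W$ depends only on $p$ and the complete weight enumerator of $\C$. For binary codes $\theta(\bc)=|n-2\,\mathrm{wt}(\bc)|/\sqrt{np}$.

\begin{theorem}\label{thm1}
Assume (\ref{standing}). For either sign of $\ga$:

(a) $\lambda_1-E\to0$ in probability if and only if $W(t)\to0$ for every fixed $t>1$;

(b) $(\lambda_1-E)/\ell$ converges in distribution to $F_\beta$ if and only if
\begin{equation}\label{crit}
W(1-Lp^{-1/3})\to0\quad\text{for every fixed }L>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume (\ref{standing}). The largest and the smallest eigenvalue of $\mathcal G$ obey the Tracy--Widom law if $\db\ge7$. They also do so if $\limsup\max_{\bc\ne\mathbf0}\theta(\bc)<1$. The number 7 cannot be replaced by 6.
\end{corollary}

The second result describes the edge when these conditions fail. Note that $|M_{ij}|=\theta(\bc_i-\bc_j)$ for $i\neq j$. Let $K(t)$ be the number of pairs $i<j$ with $|M_{ij}|>t$.

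\begin{theorem}\label{thm2}
Assume (\ref{standing}).

(a) Uniformly in $t\ge1/2$, the law of $K(t)$ is within $o(1)$ in total variation of the Poisson law with mean $W(t)$.

(b) Fix $\om>1$ with $\liminf(1+\ga\om)>0$, and fix $0<\ep<\om-1$. With probability $1-o(1)$,
\[
K(\om+\ep)\le\#\{j:\lambda_j>\om+\om^{-1}+\ga\}\le K(\om-\ep).
\]

(c) Suppose that $W(1-Lp^{-1/3})-W(1+Lp^{-1/3})\to0$ for every fixed $L>0$. Then for every fixed $k$, the vector $\big((\lambda_{K(1)+j}-E)/\ell\big)_{j\le k}$ converges in distribution to $(\mathfrak a_j)_{j\le k}$ and is asymptotically independent of $K(1)$. Moreover, for every $v\in\bR$,
\begin{equation}\label{mix}
\P(\lambda_1\le E+\ell v)=e^{-W(1)}F_\beta(v)+o(1).
\end{equation}
\end{theorem}

Thus an entry of modulus $\theta>1$ produces an outlier near $\theta+\theta^{-1}+\ga$, and there are no other outliers. We do not identify the limit law in the critical window excluded in (c).

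\subsection{Examples}\label{examples}

Binary Gold codes of length $n=2^k-1$, $k$ odd, have $N=(n+1)^2$, $\db=5$ and $\theta(\bc)=O(p^{-1/2})$ for $\bc\ne\mathbf0$. By Corollary \ref{cor} they obey the Tracy--Widom law at both edges.

Now adjoin the all-one vector, as in the simulations of \cite{CX}. The dual code becomes its own even-weight subcode, so $\db\ge6$. The all-one vector has $\theta=1/|\ga|$, and all other nonzero words still have $\theta=O(p^{-1/2})$. Hence (\ref{mix}) gives
\[
\P(\lambda_1\le E+\ell v)\to e^{-y^2/4}F_1(v).
\]
So the Tracy--Widom law fails when $y>0$. With probability tending to $1-e^{-y^2/4}$, the largest eigenvalue of $\mathcal G$ is near $2+2y$ instead of $(1+\sqrt y)^2$.

Outliers also occur when $y=0$. Let $Q=3^k\to\infty$, fix $r\ge2$, and let $n=Q^r$. Take the ternary code whose words are the absolute traces of the polynomials of degree at most 2 on $\F_Q^r$. A dual word $(\ep_a)$ satisfies $\sum\ep_a=0$, $\sum\ep_aa=0$ and $\sum\ep_aaa^T=0$. Weights 1 and 2 are clearly impossible. Weight 3 forces equal signs on points $a,a\pm b$, and then $bb^T=0$. Weight 4 forces $a+b=c+d$ and $a-b=\pm(c-d)$, so the points are not distinct. Thus $\db\ge5$. With probability $(1+o(1))Q^{-2}$, the quadratic part of a random polynomial has rank $r-1$ and the linear part vanishes on its radical. The character sum then has modulus $\sqrt{nQ}$. For $p=\lfloor Q/4\rfloor$ we get $W(3/2)\ge1/32-o(1)$. The semicircle law holds by \cite{CX}, but $\lambda_1$ does not converge to 2.

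\subsection{Techniques and relation to previous work}

For independent entries, necessary and sufficient conditions for the Tracy--Widom law were found by Lee and Yin \cite{LY} and by Ding and Yang \cite{DY}. Outliers at $\theta+\theta^{-1}$ caused by large entries appear in Diaconu's work \cite{Dia} on Wigner matrices, and the threshold $\theta=1$ is that of \cite{BBP}. For independent rows with dependent coordinates, Chafa\"i and Tikhomirov \cite{CT} proved convergence of the largest eigenvalue under a tail condition on projections. Local laws \cite{FMPW,MM} and the Tracy--Widom law \cite{CL} were recently obtained under concentration hypotheses on quadratic forms.

Dual distance 5 gives only the variance of quadratic forms, and no more is true. For a Gold code, the form $|\langle\psi(\bc),\psi(\mathbf0)\rangle|^2/n$ has a matrix of Frobenius norm one and equals $n$ with probability $1/N$. All its moments of order above two are therefore unbounded. Theorem \ref{thm2} shows that outliers really do occur at this level of integrability.

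Our proof works with the variance alone. We first remove the few strongly correlated pairs of rows. We then add the other rows one at a time, while the spectral parameter moves along a random characteristic, as in von Soosten and Warzel \cite{SW}. (See \cite{AH} for characteristics at the edge.) There are two main points.

First, we test the resolvent against the rows that have not yet been added. These bilinear forms are nearly martingales, and their jumps are products of forms of the same kind. Variance bounds therefore improve themselves to bounds that hold with overwhelming probability.

Second, we keep the spectrum below a moving barrier, in the spirit of \cite{BSS,SV,CT}. By following the Stieltjes transform and two of its derivatives, we bring the barrier down to the exact scale $p^{-2/3}$.

We then verify the microscopic loop equations and apply the characterization of the Airy process in the recent preprint of Bourgade and Huang \cite{BH}. Finally we restore the removed rows by a Schur complement argument, of the kind used for finite-rank deformations \cite{BGM}.

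Section \ref{pre} collects the tools. In Sections \ref{sec2} and \ref{sec1} we deduce Theorems \ref{thm2} and \ref{thm1} from a technical statement, Theorem \ref{light}, which is proved in Section \ref{seclight}.

\section{Preliminaries}\label{pre}

We write $[k]=\{1,\dots,k\}$ and identify scalars with multiples of the identity. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $y$ and on parameters that have been fixed. Note that $|\ga|$ stays away from 1. An event has \emph{overwhelming probability} if it fails with probability $O(p^{-D})$ for every $D$.

\subsection{Linear codes of dual distance at least 5}

Put $x_i=\psi(\bc_i)^*/\sqrt p$. This is a column vector of norm $|\ga|^{-1}$, and $M_{ij}=\ga x_i^*x_j$ for $i\ne j$.

\begin{lemma}\label{mom}
Let $x=\psi(\bc)^*/\sqrt p$ with $\bc$ uniform in $\C$. For an $n\times n$ matrix $A$ put $Z_A=x^*Ax-p^{-1}\Tr A$. Then $\E Z_A=0$ and
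\begin{equation}\label{cov}
\E Z_AZ_B=\frac1{p^2}\sum_{j\ne k}\Big(A_{jk}B_{kj}+\Big(\frac2\beta-1\Big)A_{jk}B_{jk}\Big).
\end{equation}
In particular $\E|Z_A|^2\le2\|A\|_F^2/p^2$, and $\E|u^*x|^4\le3\|u\|^4/p^2$ for every vector $u$.
\end{lemma}

\begin{proof}
We have $Z_A=p^{-1}\sum_{j\ne k}A_{jk}\psi(c_j-c_k)$. The mean of $\psi(\mathbf a\cdot\bc)$ is 1 if $\mathbf a\in\C^\bot$ and 0 otherwise. For $\mathbf a$ of weight at most 4, it is therefore 1 only if $\mathbf a=\mathbf0$. If $j\neq k$ and $j'\ne k'$, the vector $e_j-e_k+e_{j'}-e_{k'}$ vanishes exactly when $(j',k')=(k,j)$, or when $q$ is even and $(j',k')=(j,k)$. This gives (\ref{cov}). For the last claims take $B=A^*$, and then $A=uu^*$.
\end{proof}

\subsection{Resolvent identities}

For $I\subset[p]$ let $X_I$ be the matrix with columns $x_i$, $i\in I$. Define
\[
M_I=\ga X_I^*X_I-\ga^{-1},\qquad H_I=\ga X_IX_I^*-\ga^{-1},
\]
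\[
R_I(z)=(H_I-z)^{-1},\qquad g_I(z)=\frac1\ga+\frac1p\Tr R_I(z).
\]
The matrix $M_I$ is a principal submatrix of $M$. The spectrum of $H_I$ consists of that of $M_I$ and $n-|I|$ copies of $-1/\ga$. The singular value decomposition gives
\begin{equation}\label{RG}
R_I=\frac{\ga\big(\ga X_I(M_I-z)^{-1}X_I^*-1\big)}{1+\ga z},\qquad
g_I=\frac1p\Tr(M_I-z)^{-1}+\frac{z+\ga|I|/p}{1+\ga z}.
\end{equation}
We often use the Ward identity $\Im u^*R_Iu=\Im z\,\|R_Iu\|^2=\Im z\,\|R_I^*u\|^2$.

For $T$ disjoint from $I$ put $Q_{I,T}(z)=\ga^{-1}+X_T^*R_I(z)X_T$. Woodbury's formula gives
\begin{equation}\label{wood}
R_{I\cup T}=R_I-R_IX_TQ_{I,T}^{-1}X_T^*R_I,\qquad
g_{I\cup\{i\}}=g_I-\frac{\partial_zQ_{I,\{i\}}}{p\,Q_{I,\{i\}}}.
\end{equation}
In particular one row changes $g$ by at most $1/(p|\Im z|)$. By (\ref{RG}), the Schur complement of $M_I-z$ in $M_{I\cup T}-z$ is $-(1+\ga z)Q_{I,T}$. Let $n_+$ and $n_-$ count positive and negative eigenvalues. For real $z\notin\spec H_I$ with $1+\ga z>0$ we obtain
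\begin{equation}\label{inertia}
n_+(M_{I\cup T}-z)=n_+(M_I-z)+n_-(Q_{I,T}(z)).
\end{equation}

For $i\in I$ write $R^{(i)}=R_{I\setminus\{i\}}$ and $Q_i=\ga^{-1}+x_i^*R^{(i)}x_i$. Then $\ga x_i^*R_I=x_i^*R^{(i)}/Q_i$. Taking the trace of $(H_I+\ga^{-1})R_ID$, for any matrix $D$, gives
\begin{equation}\label{idD}
\Tr D+(z+\ga^{-1})\Tr(R_ID)=\sum_{i\in I}\frac{x_i^*R^{(i)}Dx_i}{Q_i}.
\end{equation}
The case $D=1$ can be written as
\begin{equation}\label{id1}
\frac1p\sum_{i\in I}\frac1{Q_i}=\frac{\ga|I|}p+z-(1+\ga z)g_I.
\end{equation}

\subsection{Heavy pairs}

Set $\Lambda=(\log p)^{-1/8}$. A pair $\{i,j\}$ is \emph{heavy} if $|M_{ij}|>\Lambda$. A set of indices is \emph{light} if it contains no heavy pair.

In this subsection and in Section \ref{seclight}, $\P$ and $\E$ refer to independent uniform codewords. By linearity of the code, the probability $\pi$ that $\{i,j\}$ is heavy is unchanged by conditioning on $x_i$. By Lemma \ref{mom},
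\begin{equation}\label{pi}
\E\big(|M_{ij}|^4\,\big|\,x_i\big)\le3p^{-2},\qquad \pi\le3\Lambda^{-4}p^{-2}.
\end{equation}
Let $\cL_m$ be the event that $[m]$ is light. Let $\P_m$ be the law of $(x_1,\dots,x_m)$ given $\cL_m$, with expectation $\E_m$. Let $\widetilde\P_m$ be the law obtained by drawing the rows in order, each conditioned to form no heavy pair with the earlier ones.

\begin{lemma}\label{heavy}
(a) Uniformly in $m\le p$, we have $\P(\cL_m)\ge p^{-o(1)}$ and $\widetilde\P_m\le(1+o(1))\P_m$. In particular these two laws are within $o(1)$ in total variation.

(b) Theorem \ref{thm2}(a) holds.

(c) A sample of $p$ distinct codewords is within $o(1)$ in total variation of one generated as follows. First draw, from a suitable law, disjoint pairs covering a set $T$ with $|T|\le\log p$, and a difference $\bc_j-\bc_i$ with $\theta>\Lambda$ for each pair. Given these data, draw the first member of each pair uniformly, and draw the rows outside $T$ from $\P_{p-|T|}$, all independently. With probability $1-o(1)$ the chosen pairs are exactly the heavy pairs.
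\end{lemma}

\begin{proof}
We use the Chen--Stein theorem \cite[Theorem 2]{AGG}. Consider a family of indicators, each independent of the collection of those outside its neighbourhood. Their joint law is within $O(b_1+b_2)$ in total variation of independent Poisson variables with the same means. Here $b_1$ is the sum of the products of the means over neighbours, and $b_2$ is the sum of the means of the products over distinct neighbours. We apply this to events that depend on $\bc_i-\bc_j$ and imply that $\{i,j\}$ is heavy, with intersecting pairs as neighbours. Differences belonging to two distinct pairs are independent, so $b_1+b_2\lesssim p^3\pi^2\le p^{-1+o(1)}$.

(a) Since $\exp(-\binom m2\pi)\ge p^{-o(1)}$, we get $\P(\cL_m)=(1+o(1))\exp(-\binom m2\pi)$. The density of $\widetilde\P_m$ with respect to $\P$ vanishes off $\cL_m$. It is at most $\prod_{k<m}(1-k\pi)^{-1}=(1+o(1))\exp(\binom m2\pi)$.

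(b) The number of pairs with $\bc_i=\bc_j$, and the number with $\bc_i\ne\bc_j$ and $|M_{ij}|>t$, are asymptotically independent Poisson variables. The sphere-packing bound for $\C^\bot$ gives $N\ge n^2/2$. So the codewords are distinct with probability at least $1-p^2/n^2$, and we may condition on this event.

(c) The expected number of heavy pairs is $O(\sqrt{\log p})$. The probability that two of them intersect is at most $p^3\pi^2$. So with probability $1-o(1)$ they are disjoint and cover at most $\log p$ indices, also when we condition on distinctness. Now condition on the heavy pairs and their differences. These data determine whether the codewords are distinct. The conditional law is the product law in the statement, conditioned on the absence of further heavy pairs. Under the product law each row in $T$ is uniform, so further heavy pairs occur with probability at most $p|T|\pi=o(1)$.
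\end{proof}

\subsection{A martingale inequality}

The following is a form of Freedman's inequality \cite{Fr}.

\begin{lemma}\label{mart}
Let $\Delta_0,\dots,\Delta_{k-1}$ be real random variables, with $\Delta_j$ measurable for $\mathcal F_{j+1}$ in a filtration $(\mathcal F_j)$. Suppose that $\sum_j|\E(\Delta_j|\mathcal F_j)|\le b$ and $\sum_j\E(\Delta_j^2|\mathcal F_j)\le V<b^2$ almost surely. Then for $A>1$,
\[
\P\Big(\max_j|\Delta_j|\le b,\ \Big|\sum_j\Delta_j\Big|\ge Ab\Big)\le2e\,(V/b^2)^{A-1}.
\]
\end{lemma}

\begin{proof}
Define $\kappa>0$ by $e^{\kappa b}=b^2/V$. For all real $t$ we have $e^{\kappa\min(t,b)}\le1+\kappa t+t^2/V$. The corresponding supermartingale gives $\E\exp(\kappa\sum_j\min(\Delta_j,b))\le e^{\kappa b+1}$. Apply Markov's inequality, and repeat with $-\Delta_j$.
\end{proof}

\subsection{Loop equations}

Consider functions $s(v)=b+\sum_j(\xi_j-v)^{-1}$ with $b\in\bR$ and finitely many poles $\xi_j\in\bR$, counted with multiplicity. If $v,v'$ lie in a fixed compact subset of $\bC\setminus\bR$, then $|\xi_j-v|\asymp|\xi_j-v'|$. Hence
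\begin{equation}\label{harnack}
|s(v)|+|s'(v)|+|s''(v)|\lesssim|s(v')|.
\end{equation}
Given $v_1,\dots,v_r$, put $F=\prod_{j=2}^rs(v_j)$, and let $F_j$ be this product without the factor $s(v_j)$. Define
\[
\mathcal D(s)=\Big(\frac2\beta-1\Big)s'(v_1)F+\frac2\beta\sum_{j=2}^rF_j\,\partial_{v_j}\frac{s(v_1)-s(v_j)}{v_1-v_j}.
\]
We use the following special case of the edge convergence criterion in \cite[Section 1.1]{BH}.

\begin{theorem}[Bourgade--Huang]\label{BH}
Let $\beta\in\{1,2\}$, and let $s$ run through a sequence of random functions of the above form whose values have all moments finite. Suppose that for every $r\ge1$, uniformly for $v_1,\dots,v_r$ in compact subsets of $\bC\setminus\bR$,
\begin{equation}\label{loop}
\E\big[(s(v_1)^2-v_1)F+\mathcal D(s)\big]=o(1)\Big(1+\E\max_j|s(v_j)|^{r+1}\Big).
\end{equation}
Then the point process of poles converges in distribution, for the vague topology, to the $\mathrm{Airy}_\beta$ process.
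\end{theorem}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

\subsection{Problem set-up}

Put $w_0=1/(1+\ga)$ and $\alpha=1/(p\ell)\asymp p^{-1/3}$. For a set $I$ of rows and a matrix $D$ define
\[
s(v)=\frac{g_I(E+\ell v)-w_0}\alpha,\qquad S_D(v)=\ell\Tr\big(R_I(E+\ell v)D\big).
\]
The function $s$ has the form considered above. Its poles are the numbers $(\lambda-E)/\ell$ with $\lambda\in\spec H_I$. We postpone the proof of the following statement.

\begin{theorem}\label{light}
Let $p-\log p\le m\le p$ and $I=[m]$. Under $\P_m$:

(a) for every fixed $k$, $\big((\lambda_j(M_I)-E)/\ell\big)_{j\le k}$ converges in distribution to $(\mathfrak a_j)_{j\le k}$;

(b) $\E_m|s(\ii)|^4=O(1)$;

(c) for fixed $v\notin\bR$, $\E_m|S_D(v)|^2\to0$ uniformly over deterministic $D$ with $\Tr D=0$ and $\|D\|\le2$.
\end{theorem}

In this section and the next we use the model of Lemma \ref{heavy}(c). Expectations are conditional on the pairs and their differences, and the bounds are uniform in these data. Write $I=[p]\setminus T$, $R=R_I$, $g=g_I$ and $Q=Q_{I,T}$.

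For a chosen pair $\{i,j\}$ we have $x_j=Dx_i$, where $D$ is a diagonal unitary matrix determined by the difference. Moreover $n^{-1}\Tr D=\ga M_{ij}$. Put $D^\circ=D-\ga M_{ij}$. The mean of $x_i^*Rx_j$ over $x_i$ is
\[
p^{-1}\Tr(RD)=-(1-\ga g)M_{ij}+p^{-1}\Tr(RD^\circ).
\]
Let $\Theta$ be the matrix that keeps only the entries of $M_T$ belonging to chosen pairs. It has $2\times2$ blocks, with eigenvalues $\pm|M_{ij}|$. For real $z$, Lemma \ref{mom} gives
\begin{equation}\label{Qdec}
Q=g-(1-\ga g)\Theta+\cE,\qquad
\E\big(|\cE_{ij}|\,\big|\,X_I\big)\le\frac{2\|R\|_F+|\Tr(RD^\circ)|}p.
\end{equation}
The term with $D^\circ$ is present only when $\{i,j\}$ is a chosen pair. Linearity is essential here: even for a very rare difference, $x_i^*Rx_j$ is a quadratic form in one uniform codeword.

\subsection{Proof of Theorem \ref{thm2}(b)}

Let $z=\om+\om^{-1}+\ga$. Both $z-E$ and $1+\ga z=(1+\ga\om)(1+\ga/\om)$ are bounded below by a positive constant. Let $\Omega$ be the event
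\[
\lambda_1(M_I)\le\frac{z+E}2,\qquad \Big|g(z)-\frac\om{1+\ga\om}\Big|\le\ep',
\]
where $\ep'>0$ is small and fixed. The first condition holds with probability $1-o(1)$ by Theorem \ref{light}(a). The spectrum of $M$, and by interlacing that of $M_I$, follows the rescaled Marchenko--Pastur law or the semicircle law \cite{BZ,CTX,CX}. The Stieltjes transform of this law at $z$ is $-1/(\om+\ga)+o(1)$. By (\ref{RG}), $\Omega$ has probability $1-o(1)$.

On $\Omega$ we have $\|R\|\lesssim1$ and $\|R\|_F^2\lesssim p$. By interlacing the same holds for $R^{(i)}$. Also $|Q_i|^{-1}=|1+\ga z|\,|((M_I-z)^{-1})_{ii}|\lesssim1$. Given the other rows in $I$, the row $x_i$ has density at most 2 with respect to the uniform law. Since $R-R^{(i)}$ has rank one, Lemma \ref{mom} gives
\[
\E\one_\Omega\big|x_i^*R^{(i)}D^\circ x_i-p^{-1}\Tr(RD^\circ)\big|\lesssim p^{-1/2}.
\]
By (\ref{id1}), $z+\ga^{-1}-p^{-1}\sum_iQ_i^{-1}=\om+\ga^{-1}+O(\ep')$, which stays away from zero. So (\ref{idD}) yields $\E\one_\Omega|\Tr(RD^\circ)|\lesssim p^{1/2}$. As $|T|\le\log p$, (\ref{Qdec}) now shows that
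\[
\big\|(1-\ga g)^{-1}Q-(\om-\Theta)\big\|=O(\ep')
\]
with probability $1-o(1)$, and $1-\ga g>0$. Taking $\ep'$ small and applying (\ref{inertia}) proves (b).

\subsection{Proof of Theorem \ref{thm2}(c)}

Fix $v\in\bR$ and let $z=E+\ell v$. Let $\Omega_A$ be the event that $|s(\ii)|\le A$ and $\dist(z,\spec H_I)\ge\ell/A$. The Airy process has no fixed atoms. So by Theorem \ref{light}, the probability of $\Omega_A$ is close to one for large $A$ and $n$.

Fix $A$. On $\Omega_A$ we have $|\lambda-z|\gtrsim|\lambda-E-\ii\ell|$ for all $\lambda\in\spec H_I$. Therefore
\[
\ell\|R(z)\|_F\lesssim1,\qquad |s(v)-s(\ii)|+|S_{D^\circ}(v)-S_{D^\circ}(\ii)|\lesssim1.
\]
In particular $g$ and $1-\ga g$ both equal $w_0+O(\alpha)$. By (\ref{Qdec}) and Theorem \ref{light}(c),
\begin{equation}\label{Qedge}
(1-\ga g)^{-1}Q(z)=1-\Theta+\cE',\qquad \E\one_{\Omega_A}|\cE'_{ij}|\lesssim\alpha.
\end{equation}
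The bound remains valid after we diagonalize the blocks of $\Theta$. Let $\kappa_i$ be the eigenvalues of $1-\Theta$. Then
\[
\E\one_{\Omega_A}\big\||1-\Theta|^{-1/2}\cE'|1-\Theta|^{-1/2}\big\|\lesssim\alpha\Big(\sum_i|\kappa_i|^{-1/2}\Big)^2.
\]
There are at most $\log p$ terms in the sum. The number of $i$ with $|\kappa_i|<1/2$ is at most $K(1/2)$, which is tight by (\ref{pi}). By part (a) and the hypothesis, $p^{1/3}\min_i|\kappa_i|\to\infty$ in probability. So the right side tends to zero in probability.

When the norm on the left is less than one, $Q(z)$ has the same inertia as $1-\Theta$. Letting $A\to\infty$ and using (\ref{inertia}), we find that with probability $1-o(1)$,
\[
n_+(M-z)=n_+(M_I-z)+K(1).
\]
This holds simultaneously for any finite set of values of $v$. Theorem \ref{light}(a) applies conditionally on the pairs and their differences, which determine $K(1)$. This gives the convergence and the asymptotic independence. Together with part (a) it also gives (\ref{mix}). \qed

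\section{Proof of Theorem \ref{thm1}}\label{sec1}

By interlacing $\lambda_1\ge\lambda:=\lambda_1(M_I)$, and $(\lambda-E)/\ell$ converges in distribution to $F_\beta$. Part (a) follows from this and Theorem \ref{thm2}(a),(b), with $\om$ close to 1. The sufficiency of (\ref{crit}) follows from (\ref{mix}).

For necessity, suppose that $(\lambda_1-E)/\ell$ also converges to $F_\beta$. Since $\lambda_1\ge\lambda$ and the limit laws agree, $(\lambda_1-\lambda)/\ell\to0$ in probability. Suppose that (\ref{crit}) fails for some $L$. Along a subsequence, with probability bounded below, some chosen pair has $\theta:=|M_{ij}|>1-Lp^{-1/3}$. Condition on such data. We obtain a contradiction by showing that $\lambda_1>\lambda+\ep\ell$ with probability bounded below, for some fixed $\ep>0$.

Let $u$ be a unit eigenvector of $H_I$ for $\lambda$, and let $D$ belong to the pair. We claim that
\begin{equation}\label{que}
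u^*D^\circ u\to0\quad\text{in probability}.
\end{equation}
Put $\xi=(\lambda-E)/\ell$. For large $A$, with probability close to one, $|\xi|\le A$, $|s(\ii)|\le A$, and all other poles of $s$ are at distance at least $1/A$ from $\xi$. Fix $0<\eta<1/(4A)$. Among the finitely many points $v\in\eta\mathbb Z+\ii\eta$ with $|\Re v|\le A+1$, one satisfies $|v-\xi|\le2\eta$. At this point the spectral decomposition gives
\[
S_{D^\circ}(v)-S_{D^\circ}(\ii)=\frac{u^*D^\circ u}{\xi-v}+O_A(1).
\]
By Theorem \ref{light}(c) the left side tends to zero in probability. Letting $\eta\to0$ and then $A\to\infty$ proves (\ref{que}).

Put $\chi=\overline{M_{ij}}/\theta$. The vector $e=(1,\chi)^T/\sqrt2$, supported on the pair, satisfies $\Theta e=\theta e$. Let
\[
f=X_Te=\frac{(1+\chi D)x_i}{\sqrt2},\qquad Q_e(z)=e^*Q(z)e=\ga^{-1}+f^*R(z)f.
\]
Take $z'=E+\ell v'$ with $v'$ large and fixed, so that $z'\ge\lambda+\ell$ with probability at least $0.99$. By (\ref{inertia}), $Q_e(z)<0$ implies $\lambda_1>z$ for $z\in(\lambda,z']$.

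Fix $\ep_0>0$ with $(1+\ep_0)\sqrt y<1$. If $\theta\ge1+\ep_0$, then (\ref{Qedge}) gives $Q_e(z')<0$ with probability close to one, and we are done.

Otherwise $1+\ga\theta\gtrsim1$. By (\ref{Qedge}) there is a constant $C$ such that $Q_e(z')\le C\alpha$ with probability at least $0.99$. Moreover
\[
p\,\E\big(|u^*f|^2\,\big|\,X_I\big)=1+\ga\theta+\Re(\chi\,u^*D^\circ u).
\]
By (\ref{que}), Lemma \ref{mom} and the Paley--Zygmund inequality, $|u^*f|^2\ge c/p$ with probability at least $1/13$, for a constant $c>0$. On $(\lambda,z']$ we have $Q_e'(z)\ge|u^*f|^2/(z-\lambda)^2$. So with probability at least $1/13-0.02$,
\[
Q_e(\lambda+\ep\ell)\le C\alpha-c\alpha(\ep^{-1}-1).
\]
This is negative for small $\ep$, which completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $\db\ge7$, any six coordinates of a uniform codeword are independent and uniform. Hence $\E\theta(\bc)^6=O(p^{-3})$ and $W(1/2)=O(1/p)$, so (\ref{crit}) holds. Under the second hypothesis (\ref{crit}) is immediate. The augmented Gold codes of Section \ref{examples} show that $\db\ge6$ is not enough.
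\end{proof}

\section{Proof of Theorem \ref{light}}\label{seclight}

A subscript $k$ on $M$, $H$, $R$ or $g$ now stands for the set $[k]$. We put
\[
t_k=k/p,\qquad E_k=1+(1+\ga)t_k,\qquad \delta=p^{-7/30},\qquad \sigma_k=\delta+1-t_k.
\]
Thus $E_p=E$. By Lemma \ref{heavy}(a), an event of overwhelming $\P$-probability keeps this property under $\P_m$ and $\widetilde\P_m$.

\subsection{Estimates of bilinear forms}

\begin{proposition}\label{iso}
Let $0\le m\le p$, and let $u,u'$ be deterministic vectors of norm $|\ga|^{-1}$. The following implication holds with overwhelming $\P$-probability, uniformly in $m,u,u'$. Suppose that $[m]$ is light and that $|\ga u^*x_i|,|\ga u'^*x_i|\le\Lambda$ for all $i\le m$. Then for all $z\notin\spec H_m$ with $|z-E_m|\le\delta\sigma_m$,
\[
|g_m(z)-w_0|+|\ga^{-1}+u^*R_m(z)u-w_0|\lesssim\ep(z),\qquad |u^*R_m(z)u'|\lesssim|\ga u^*u'|+\ep(z),
\]
where $\ep(z)=\Lambda+\delta^2\sigma_m/\dist(z,\spec H_m)$.
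\end{proposition}

\begin{proof}
\emph{Step 1: the characteristic.} Let $\om=1+\delta+\ii\delta$, $w=\om/(1+\ga\om)$ and $\phi_k=(p\sigma_k)^{-1/2}$. Then $w=w_0+O(\delta)$, $\Im w\asymp\delta$ and $\phi_k\le p^{-23/60}$. Define
\[
\zeta_0=\om,\qquad a_k=g_k(\zeta_k),\qquad \zeta_{k+1}=\zeta_k+\frac1{pa_k}.
\]
By (\ref{RG}), $a_0=w$. Let $\cA_k$ be the event that $|a_j-w|\le p^{1/60}\phi_j$ for all $j\le k$. On $\cA_k$, for $j\le k+1$,
\[
\zeta_j=\om+t_j(\om^{-1}+\ga)+O(p^{-29/60}).
\]
The error is $o(\delta^2)$. Hence $\eta_j:=\Im\zeta_j\asymp\delta\sigma_j$ and $|\zeta_j-E_j|\lesssim\delta\sigma_j$. In particular the recursion can be continued. Also $\Im a_k\le2\Im w$.

\emph{Step 2: one row.} Let $\cU_k$ be the list $u,u',x_{k+1},\dots,x_m$. For a matrix $B$ put $Y_k(B)=\Tr(BR_k(\zeta_k))$. We use $B=1/p$, for which $Y_k=a_k-\ga^{-1}$, and $B=u_2u_1^*$ with $u_1,u_2\in\cU_{k+1}$. Note that
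\begin{equation}\label{Y0}
Y_0(u_2u_1^*)=-\frac{\ga u_1^*u_2}{1+\ga\om},\qquad Y_0(u_1u_1^*)=w-\ga^{-1}.
\end{equation}
Let $\cA_k(B)$ be $\cA_k$ in the first case. In the second case require in addition that $\Im Y_k(u_iu_i^*)\le2\Im w$ for $i=1,2$. We condition on $u_1,u_2$, and write $\E'$ for the expectation over $x=x_{k+1}$.

Work on $\cA_k(B)$, and drop the index $k$ from $a,\phi,\eta$. Put $R=R_k(\zeta_{k+1})$, $Q=\ga^{-1}+x^*Rx$ and $S=x^*RBRx$. We have
\[
R-R_k(\zeta_k)=\frac{RR_k(\zeta_k)}{pa},\qquad \frac1{p\eta}\lesssim\phi.
\]
The Ward identity gives $\|Ru_i\|^2\lesssim\delta/\eta\asymp p\phi^2$ and $\|R\|_F^2\lesssim p^2\phi^2$. Hence $\|RBR\|_1\lesssim p\phi^2$. By Lemma \ref{mom},
\[
\E'|S|^2\lesssim\phi^4,\qquad \E'|Q-a|^2\lesssim\phi^2.
\]
By (\ref{wood}), the increment $\Delta_k=Y_{k+1}(B)-Y_k(B)$ equals
\[
\frac{\Tr(BRR_k(\zeta_k))}{pa}-\frac SQ=\frac{\E'S-S}a+S\Big(\frac1a-\frac1Q\Big)+O(\phi^3).
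\]
The event $\cB_k=\{|Q|\ge|w|/2\}$ fails with conditional probability $O(\phi^2)$. Let $\widehat\Delta_k$ be $\Delta_k$ on $\cA_k(B)\cap\cB_k$, and zero elsewhere. The Cauchy--Schwarz inequality gives
\[
|\E'\widehat\Delta_k|\lesssim\phi_k^3,\qquad \E'|\widehat\Delta_k|^2\lesssim\phi_k^4.
\]

\emph{Step 3: concentration.} We have $\sum_{j<k}\phi_j^3\lesssim\phi_k$ and $\sum_{j<k}\phi_j^4\lesssim\phi_k^2$. Apply Lemma \ref{mart} with $A=\Lambda^{-1/4}\to\infty$ and
\[
b\in\{\Lambda^{3/2},\ \Lambda^{1/2}\delta,\ p^{1/120}\phi_k\}.
\]
In each case $V/b^2\lesssim p^{-1/60}$. So with overwhelming probability the following holds for all $k\le m$, all three $b$, and all $B$ formed as above from $\cU_k$. If the real parts of $\widehat\Delta_0,\dots,\widehat\Delta_{k-1}$ are bounded by $b$ in modulus, then their sum is bounded by $Ab$. The same holds for the imaginary parts.

\emph{Step 4: induction.} On this event, and under the lightness hypotheses, we show for $k\le m$ that $\cA_k$ holds and that
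\begin{equation}\label{ind}
|Y_k(u_2u_1^*)-Y_0(u_2u_1^*)|\le\Lambda,\qquad \Im Y_k(u_1u_1^*)\le2\Im w\qquad(u_1,u_2\in\cU_k).
\end{equation}
This is clear for $k=0$. Assume it up to some $k<m$. The new row $x$ belongs to $\cU_k$. Passing from $\zeta_k$ to $\zeta_{k+1}$ changes each bilinear form by $O(\phi^2)$. So (\ref{Y0}), (\ref{ind}) and lightness give
\[
Q=w+O(\Lambda),\qquad \|Rx\|^2\lesssim\delta/\eta,\qquad |x^*Ru_1|+|u_1^*Rx|\lesssim\Lambda\quad(u_1\in\cU_{k+1}).
\]
Thus $\widehat\Delta_k=\Delta_k$. We have $|\Delta_k|\lesssim\Lambda^2$ for $B=u_2u_1^*$, and $|\Delta_k|\lesssim\phi_k^2$ for $B=1/p$. Furthermore
\[
\|R_{k+1}(\zeta_{k+1})u_1-Ru_1\|=\|Rx\|\,|x^*Ru_1|/|Q|\lesssim\Lambda(\delta/\eta)^{1/2}.
\]
By the Ward identity, $|\Im\Delta_k|\lesssim\Lambda\delta$ for $B=u_1u_1^*$. These jumps are smaller than the corresponding values of $b$. Step 3 bounds the sums by $2\Lambda^{5/4}$, $2Ap^{1/120}\phi_{k+1}$ and $\Lambda^{1/4}\delta$ respectively. This proves the claim for $k+1$.

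Finally, for $z$ as in the statement, $|z-\zeta_m|\lesssim\eta_m$. The resolvent identity and (\ref{ind}) give
\[
|u^*(R_m(z)-R_m(\zeta_m))u'|\lesssim\eta_m\Big(1+\frac{\eta_m}{\dist(z,\spec H_m)}\Big)\frac\delta{\eta_m}\lesssim\ep(z).
\]
The same bound holds with $u'=u$, and for $g_m$. Together with (\ref{Y0}) and (\ref{ind}) this proves the proposition.
\end{proof}

Suppose that $m\ge p-2\log p$ and $z=E+\ell v$, with $v$ in a compact subset of $\bC\setminus\bR$. Then the proposition applies with $\ep(z)\lesssim\Lambda$, because $\delta^3p^{2/3}=p^{-1/30}$. For such $z$ we also have, with overwhelming probability under $\P_m$,
\begin{equation}\label{diag}
\sum_{j=1}^n|R_m(z)_{jj}|^2\lesssim p.
\end{equation}
Indeed, it suffices to show that $|R_m(z)_{jj}|\lesssim|\ga|$. If $n\le p^3$, apply the proposition to each $u=e_j/\ga$, for which $|\ga u^*x_i|=p^{-1/2}$. If $n>p^3$, then $|\ga|<1/p$, and the bound follows from (\ref{RG}) since the rows of $X_{[m]}$ have norm at most one.

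\subsection{An upper bound for the largest eigenvalue}

\begin{proposition}\label{barrier}
There is a constant $C$ such that for every large fixed $L$, uniformly in $m\le p$,
\[
\P_m\big(\lambda_1(M_m)>E+CL^2p^{-2/3}\big)\le C/L+o(1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{heavy}(a) we may work under $\widetilde\P_m$. The constants below do not depend on $L$. Put
\[
h=Lp^{-1/3},\qquad \tau_k=h+1-t_k,\qquad \nu_k=\frac{p^{-1/3}}{\tau_k}\le\frac1L,\qquad \mu_k=\frac1{p\tau_k}=\nu_k^3\tau_k^2.
\]
Now let $\om=1+h$ and $w=\om/(1+\ga\om)$. Define the real barrier by $z_0=\om$ and $z_{k+1}=z_k+1/(pa_k)$, where
\[
a_k=g_k(z_k),\qquad b_k=g_k'(z_k),\qquad c_k=g_k''(z_k).
\]
Initially $a_0=w$, $b_0=(1+\ga\om)^{-2}$ and $c_0=O(1)$. With the increasing weights $f_k=h(h/\tau_k)^{5/4}$, set
\[
D^1_k=\frac{a_{k+1}-a_k}{f_k},\qquad
D^2_k=\frac1h\Big(\frac1{b_{k+1}}-\frac1{b_k}+\frac1{pa_k^2}\Big),\qquad
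D^3_k=\frac{c_{k+1}}{b_{k+1}^3}-\frac{c_k}{b_k^3}+\frac2{pa_k^3}.
\]
Fix a small constant $\ep>0$. In this proof $\cA_k$ is the event that for all $j\le k$ we have $\lambda_1(M_j)<z_j$ and $|\sum_{i<j}D^l_i|\le\ep$ for $l=1,2,3$.

\emph{Step 1: consequences of $\cA_k$.} Abel summation gives $|a_j-w|\le2\ep f_j$ for $j\le k$. Since $f_j\le h$ and $\sum_jf_j\lesssim ph^2$, we get
\begin{equation}\label{zk}
z_k=\om+t_k(\om^{-1}+\ga)+O(h^2)=E_k+O(h\tau_k),
\end{equation}
\[
b_k^{-1}=(1+\ga\om)^2(1-t_k\om^{-2})+O(\ep h)\asymp\tau_k,\qquad |c_k|\lesssim\tau_k^{-3}.
\]
We drop the index $k$ when possible. Since $1+\ga E_k=(1+\ga)(1+\ga t_k)\gtrsim1$, the eigenvalue $-1/\ga$ contributes $O(p)$ to $\Tr|R(z_k)|^3$. All other eigenvalues lie below $z_k$, so their contributions to $\Tr R(z_k)^3=pc_k/2$ have the same sign. Hence
\[
\Tr|R(z_k)|^3\le(5d)^{-3}
\]
for a deterministic $d\asymp\tau p^{-1/3}=\nu\tau^2$. In particular the spectrum is at distance at least $5d$ from $z_k$. On the disc $|z-z_k|\le4d$ it follows that
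\[
\|R\|_F^2\lesssim p/\tau,\quad \|R^2\|_F\lesssim d^{-2},\quad |g'|\lesssim\tau^{-1},\quad |g''|\lesssim\tau^{-3},\quad g=w_0+o(1).
\]

\emph{Step 2: one row.} Let $Q=\ga^{-1}+x_{k+1}^*R_kx_{k+1}$ and $U=Q/g_k-1$. Let $\cB_k$ now be the event that $|U|\le1/2$ on $|z-z_k|\le3d$. On $\cA_k\cap\cB_k$ we have $Q(z_{k+1})>0$, so $\lambda_1(M_{k+1})<z_{k+1}$ by the Schur complement formula.

For a uniform $x_{k+1}$, both $U$ and $U'$ have mean zero. Lemma \ref{mom} gives, on the disc of radius $4d$,
\[
\E'|U|^2\lesssim\mu,\qquad \E'|U'|^2\lesssim(pd^2)^{-2}+\mu\tau^{-2}\lesssim(\nu/\tau)^2.
\]
By Cauchy's formula, $\cB_k$ then fails with probability $O(\mu)$. Under $\widetilde\P_m$, the row $x_{k+1}$ is conditioned to avoid a set of measure at most $3\Lambda^{-4}/p$. Write $\widetilde\E$ for the resulting conditional expectation. Say that a random variable $V$ has \emph{size} $\chi$ if
\[
\widetilde\E\one_{\cB_k}|V|^2\lesssim\mu\chi^2,\qquad |\widetilde\E\one_{\cB_k}V|\lesssim\mu\chi\,(1+\Lambda^{-2}\tau^{1/2}).
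\]
By (\ref{wood}),
\[
g_{k+1}=g_k-\frac{g_k'}{pg_k}-\frac{U'}{p(1+U)}.
\]
Write $U'/(1+U)=U'-UU'/(1+U)$. By the Cauchy--Schwarz inequality, the last term in the display has size $\mu^{1/2}\nu=\nu^{5/2}\tau$. On $\cB_k$ it is $O(1/(pd))$ in the disc of radius $2d$.

For $|z-z_k|\le d$ define $\xi(z)$ by
\begin{equation}\label{xi}
g_{k+1}\Big(z+\frac1{pa}\Big)=g_k(z)+\frac{g_k'(z)}p\Big(\frac1a-\frac1{g_k(z)}\Big)+\xi(z).
\end{equation}
The Taylor error is $O(p^{-2}\tau^{-3})=O(\mu\nu^3\tau)$. So $\xi(z)$ also has size $\nu^{5/2}\tau$, and is $O(1/(pd))$ on $\cB_k$. By Cauchy's formula, at $z_k$ the variables
\[
\xi,\quad \tau\xi',\quad \tau^3\xi''\qquad\text{have sizes}\qquad \nu^{5/2}\tau,\quad \nu^{3/2},\quad \nu^{1/2},
\]
and $|\tau\xi'|\lesssim\nu$ on $\cB_k$. Differentiating (\ref{xi}) at $z_k$ gives
\[
a_{k+1}-a=\xi,\qquad b_{k+1}-b=\frac{b^2}{pa^2}+\xi',\qquad c_{k+1}-c=\frac{3bc}{pa^2}-\frac{2b^3}{pa^3}+\xi''.
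\]
Put $V_1=\tau(b_{k+1}-b)$ and $V_2=\tau^3(c_{k+1}-c)$. On $\cB_k$ their second moments are $O(\mu\nu^3)$ and $O(\mu\nu)$. Also $|V_1|\lesssim\nu$, so $b_{k+1}\asymp b$ for large $L$. Taylor expansion gives
\[
hD^2_k=-\frac{\xi'}{b^2}+O(\tau V_1^2),\qquad D^3_k=\frac{\xi''}{b^3}-\frac{3c\xi'}{b^4}+O(V_1^2+|V_1V_2|).
\]
Thus $D_k^1,D_k^2,D_k^3$ have sizes $\nu^{5/2}\tau/f$, $\nu^{3/2}\tau/h$ and $\nu^{1/2}$. Since $\nu=h/(L\tau)$, each of these is at most $\chi_k:=L^{-1/2}(h/\tau_k)^{1/4}$.

\emph{Step 3: summation.} We have
\[
\sum_k\mu_k\chi_k^2\lesssim L^{-1},\qquad \sum_k\mu_k\chi_k(1+\Lambda^{-2}\tau_k^{1/2})\lesssim L^{-1/2}+\Lambda^{-2}h^{1/4}.
\]
Take $L$ large. By Doob's inequality, with probability at least $1-C/L$, all partial sums of the three sequences $\one_{\cA_k\cap\cB_k}D_k^l$ are bounded by $\ep$. On this event, $\cA_k$ and $\cB_0,\dots,\cB_k$ together imply $\cA_{k+1}$.

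Finally apply Proposition \ref{iso} to the first $k$ rows with $u=x_{k+1}$, for every $k<m$. On $\cA_k$, the disc of radius $3d$ lies in its domain by (\ref{zk}). On that disc
\[
\ep(z)\lesssim\Lambda+\delta^2p^{1/3}\sigma_k/\tau_k\lesssim\Lambda+\delta^3p^{2/3}=o(1).
\]
So with overwhelming probability $\cA_k$ implies $\cB_k$ for all $k<m$. By induction $\cA_m$ has probability at least $1-C/L-o(1)$. On $\cA_m$, (\ref{zk}) gives $\lambda_1(M_m)<z_m\le E+O(h^2)$.
\end{proof}

\subsection{Verification of the loop equations}

Let $p-\log p\le m\le p$. Fix $r\ge1$, a compact set $\cK\subset\bC\setminus\bR$, and a compact neighbourhood $\cK'$ of $\cK$ in $\bC\setminus\bR$. All functions are now functions of $v$ through $z=E+\ell v$, and primes denote derivatives in $v$. Symbols without a hat refer to the rows $[m]$, and symbols with a hat to the rows $[m-1]$. Let $\E'$ be the expectation over a uniform $x_m$. Put
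\[
Q=\ga^{-1}+x_m^*\hat Rx_m,\qquad Z=\frac{Q-\hat g}\alpha,\qquad \cZ=\max_{\cK'}|Z|,\qquad \rho=1+|\hat s(\ii)|.
\]
By Lemma \ref{mom}, the Ward identity, (\ref{harnack}) and Cauchy's formula,
\begin{equation}\label{Zb}
\E'Z=0,\qquad \E'\cZ^2\lesssim\rho,\qquad \max_{\cK}|Z'|\lesssim\cZ.
\end{equation}
The next lemma shows that conditioning on lightness removes a negligible part of the variance of $Z$.

\begin{lemma}\label{ui}
$\E\big[\one_{\cL_{m-1}\setminus\cL_m}\cZ^2\rho^{r-1}\big]=o(1)\,\E\big[\one_{\cL_{m-1}}\rho^{r-1}\big]$.
\end{lemma}

\begin{proof}
Let $J=\{j<m:|M_{jm}|>\Lambda\}$, $I=[m-1]\setminus J$ and $\theta_*=\max_{j<m}|M_{jm}|$. Fix a large integer $D$ and an index $j_0<m$, and condition on $x_m,x_{j_0}$. Then $|J|\le2D$ except with probability $(p\pi)^{2D}\le p^{-D}$.

There are polynomially many possible sets $J\ni j_0$ of this size. For each of them, apply Proposition \ref{iso} to the rows in $I$, with test vectors among $x_j$, $j\in J\cup\{m\}$. On $\cL_{m-1}$ its hypotheses hold for the actual set $J$. Note that the proposition puts no restriction on $u^*u'$. So outside an exceptional event of conditional probability $O(p^{-D})$, the conditions $\cL_{m-1}$ and $j_0\in J$ imply that on $\cK'$
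\[
Q_{I,J}=w_0+O(\Lambda),\qquad |Q_{I,\{m\}}|+|g_I|\lesssim1,\qquad |x_m^*R_Ix_j|+|x_j^*R_Ix_m|\lesssim1+\theta_*\quad(j\in J).
\]
By (\ref{wood}), $|\hat g|\lesssim1$ and $|Q|\lesssim1+\theta_*^2$. Since $\theta_*>\Lambda$, this gives $\cZ^2\lesssim\alpha^{-2}\Lambda^{-4}\theta_*^4$. By (\ref{pi}),
\[
\E'\alpha^{-2}\Lambda^{-4}\theta_*^4\lesssim\Lambda^{-4}p^{-1/3}=o(1).
\]

For the exceptional events we use (\ref{RG}), which always gives $\rho\le p^C$ and $\cZ\le p^C(1+\theta_*^2)$. Take $j_0$ to be an index attaining $\theta_*$. The exceptional contribution is at most
\[
p^{C'-D}\sum_{j_0}\E(1+|M_{j_0m}|^4),
\]
where $C'$ depends only on $r$. For large $D$ this is $o(\P(\cL_{m-1}))$.
\end{proof}

\begin{proposition}\label{loopprop}
Under $\P_m$, the function $s$ satisfies (\ref{loop}).
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $o(1)\E[\one_{\cL_{m-1}}\rho^{r+1}]$, uniformly for $v_j\in\cK$. Given the first $m-1$ rows, the event $\cL_{m-1}\setminus\cL_m$ has probability at most $p\pi=o(1)$. Also $|s-\hat s|\lesssim1$. By (\ref{harnack}), a negligible quantity divided by $\P(\cL_m)$ is therefore an admissible error in (\ref{loop}).

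On $\cL_m$ we have $\|H-z\|+\|\hat H-z\|\lesssim p/|\ga|$. By (\ref{RG}) and the Ward identity, $Q$, $g$, $\hat g$ and their reciprocals are then bounded by $p^C$. So inside $\cL_m$ we may ignore the complement of any event of overwhelming probability.

Let $\Omega\subset\cL_{m-1}$ be the event that, on $\cK'$, $\hat g=w_0+O(\Lambda)$ and $\hat R$ satisfies (\ref{diag}). It depends only on the first $m-1$ rows. By Proposition \ref{iso} we may assume, on $\cL_m$, that $\Omega$ holds and that $Q=w_0+O(\Lambda)$ on $\cK'$. Then $\alpha(\rho+\cZ)=o(1)$, and (\ref{wood}) gives
\begin{equation}\label{ds}
s-\hat s=-\frac{Q'}Q=-\frac{\alpha(\hat s'+Z')}Q=o(1)
\end{equation}
in a neighbourhood of $\cK$. In particular $g=w_0+o(1)$.

Functions without an argument are evaluated at $v_1$. Using $1+\ga E=w_0^{-2}$ and $\alpha^2=w_0^4\ell$, we compute
\[
P:=\frac1g+(1+\ga z)g-\ga-z=\frac{(g-w_0)^2}{gw_0^2}-(z-E)(1-\ga g),
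\]
\[
w_0^3\alpha^{-2}P=s^2-v_1+o(\rho^2).
\]
Multiply (\ref{id1}) by $\one_{\cL_m}F$, which is symmetric in the rows, and take expectations. Since $1-m/p=o(\alpha^2)$, we find that up to negligible terms
\begin{equation}\label{start}
\E\one_{\cL_m}(s^2-v_1)F=\E\one_{\cL_m}VF,\qquad V:=\frac{w_0^3}{\alpha^2}\Big(\frac1g-\frac1Q\Big).
\end{equation}

We now expand in the last row. By (\ref{ds}),
\[
Q-g=\alpha Z+\frac{\alpha^2(\hat s'+Z')}Q,\qquad \frac{\hat g}Q=1-\frac{\alpha Z}Q,\qquad \frac{\hat g}g=1+O\big(\alpha^2(\rho+\cZ)\big).
\]
Consequently
\begin{align*}
V&=\frac{w_0^3Z}{\alpha\hat g^2}-Z^2+\hat s'+Z'+o(\rho+\cZ^2),\\
F&=\hat F-\frac\alpha{w_0}\sum_{j=2}^r\hat F_j\big(\hat s'(v_j)+Z'(v_j)\big)+o\big(\alpha(\rho+\cZ)\rho^{r-2}\big).
\end{align*}
Multiplying, we get $VF=\Pi+o\big((\rho^2+\cZ^2)\rho^{r-1}\big)$, where
\[
\Pi=\Big(\frac{w_0^3Z}{\alpha\hat g^2}-Z^2+\hat s'+Z'\Big)\hat F-Z\sum_{j=2}^r\hat F_j\big(\hat s'(v_j)+Z'(v_j)\big).
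\]
By (\ref{Zb}), the right side of (\ref{start}) is $\E\one_{\cL_m\cap\Omega}\Pi$ up to negligible terms.

Next we remove the indicator of $\cL_m$. On $\Omega$ we have $|\Pi|\lesssim(\alpha^{-1}\cZ+\rho+\cZ^2)\rho^{r-1}$. The first two terms make a negligible contribution on $\Omega\setminus\cL_m$ by the Cauchy--Schwarz inequality, because $\alpha^{-1}(p\pi)^{1/2}\lesssim\Lambda^{-2}p^{-1/6}$. The third does so by Lemma \ref{ui}.

It remains to compute $\E'\Pi$ on $\Omega$. When $\beta=1$ the matrix $\hat R$ is symmetric. So in both cases (\ref{cov}) and (\ref{diag}) give
\[
\E'Z(v)Z(v')=\frac2\beta\,\frac{\hat s(v)-\hat s(v')}{v-v'}+O(p\ell^2)\qquad(v,v'\in\cK').
\]
Here $p\ell^2\to0$, and by Cauchy's formula we may differentiate on $\cK$. Terms linear in $Z$ have mean zero. Therefore
\[
\E'\Pi=-\mathcal D(\hat s)+o(\rho^{r-1}).
\]
Finally $|\mathcal D(\hat s)|\lesssim\rho^r$. At a negligible cost we can thus restore the indicator of $\cL_m$, and then replace $\hat s$ by $s$ using (\ref{ds}). With (\ref{start}) this gives (\ref{loop}).
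\end{proof}

\subsection{Proof of Theorem \ref{light}}

(a) For each $n$ the sample space is finite, so all moments of $s$ exist. By Proposition \ref{loopprop} and Theorem \ref{BH}, the rescaled eigenvalues of $H_m$ converge vaguely to the Airy process. The point coming from $-1/\ga$ leaves every compact set, so the same holds for $M_m$. Proposition \ref{barrier} shows that no eigenvalue of $M_m$ escapes to $+\infty$ on this scale. The joint convergence of the $k$ largest follows.

(b) Take $r=3$, $v_1=\ii$ and $v_2=v_3=-\ii$ in (\ref{loop}). By (\ref{harnack}),
\[
\E_m|s(\ii)|^4\le C\,\E_m(1+|s(\ii)|)^3+o(1)\,\E_m|s(\ii)|^4.
\]
H\"older's inequality gives the claim.

(c) Write $S=S_D(v)$ and $Z_D=p\ell\,x_m^*\hat RDx_m-\hat S$. Then $\E'Z_D=0$ and $\E'|Z_D|^2\lesssim\rho$. So $\E_m|Z_D|^2=O(1)$ by (b). Since $\Tr D=0$, (\ref{idD}) and the symmetry of the rows give
\[
(z+\ga^{-1})\,\E_m|S|^2=\frac mp\,\E_m\frac{\overline S(\hat S+Z_D)}Q.
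\]
By (\ref{wood}) and the Ward identity, $|S-\hat S|\lesssim|\Im Q|/|Q|$. With overwhelming probability $Q=w_0+o(1)$, and then $S-\hat S=o(1)$. The exceptional event contributes $o(1)$: we have $|Q|^{-1}\le p^C$, and $|S|\lesssim p$ because $R+\ga/(1+\ga z)$ has rank at most $p$. Moreover, since $\E'Z_D=0$,
\[
\big|\E_m\overline{\hat S}Z_D\big|\lesssim(p\pi)^{1/2}\,\E_m|\hat S|\rho^{1/2}=o(1)\big(1+\E_m|S|^2\big).
\]
Altogether
\[
(z+\ga^{-1}-w_0^{-1})\,\E_m|S|^2=o(1)\big(1+\E_m|S|^2\big).
\]
The coefficient on the left is $1+\ga^{-1}+o(1)$, which stays away from zero. Hence $\E_m|S|^2\to0$. This proves Theorem \ref{light}, and with it Theorems \ref{thm1} and \ref{thm2}. \qed

\end{document}
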